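\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\title{Stability of the Skorokhod problem is undecidable:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Skorokhod problem with a linear input is the fluid model of a reflected Brownian motion in the orthant. Gamarnik and Katz showed that no algorithm can decide whether this model is stable from a given starting state.

We give a short proof of their theorem. A three-dimensional fluid path spirals into the origin in finite time, and each segment of the spiral drives one step of a recursion $x\mapsto(Mx)^+$. The resulting trajectory is unique and is given by an explicit formula. The dimension, the drift and the reflection matrix can all be fixed, so that the starting state is the only input.
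\end{abstract}

\section{Introduction}

The Skorokhod problem describes how a path is kept inside a region by pushing it at the boundary. In queueing theory the region is the orthant $\R^d_+$, and the directions of pushing are the columns of a reflection matrix $R$. A Brownian input gives a Semimartingale Reflected Brownian Motion (SRBM). A linear input gives the fluid model of the SRBM.

Dupuis and Williams~\cite{DW} proved that an SRBM is positive recurrent if all of its fluid paths converge to the origin. In dimension three this condition is also necessary and can be checked explicitly~\cite{EBY,BDH}. In dimension six it is not necessary~\cite{Bramson}. Following undecidability results for constrained random walks and queueing networks~\cite{G02,GK09}, Gamarnik and Katz~\cite{GK10} showed that convergence to the origin from a given starting state is undecidable. The journal version~\cite{GK15} of their paper obtains this in every sufficiently large fixed dimension. A related theorem for Hawkes processes, whose fluid equation is of a different kind, was recently proved by Baeumer and Kresin~\cite{BK26}.

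In this paper we give a short proof of the theorem of Gamarnik and Katz, including its fixed-dimension form. The construction in~\cite{GK10} builds the transition table of a Counter Machine into the reflection matrix. Each step of the machine takes five phases, which are analyzed separately and by cases. The matrix is then modified so that halting brings the path to the origin, and the dynamics is analyzed again. Our construction avoids this work in three ways.
\begin{itemize}
\item The machine is first rewritten as a recursion $x\mapsto(Mx)^+$. The analysis of the dynamics then treats an arbitrary matrix $M$, and there is only one kind of phase.
\item The recursion is homogeneous, so $M$ can be taken small. Uniqueness then follows from a contraction estimate, and it remains only to check one formula.
\item Stability corresponds to \emph{non}-halting. The computation shrinks to the origin whatever the machine does, and one additional coordinate records whether it halted. This coordinate does not affect the others, so no second analysis is needed.
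\end{itemize}
The proof relies on two classical results only: Skorokhod's formula in dimension one, and the undecidability of halting for a Counter Machine.

Several ingredients come from earlier work. From~\cite{GK10} we take the reduction from Counter Machines, the use of a cyclic block of $R$ as a clock, and the use of pairs of coordinates which push each other. Spiralling fluid paths in dimension three go back to Bernard and El~Kharroubi~\cite{BE}; see also~\cite{BDH}. The contraction argument is that of Harrison and Reiman~\cite{HR}. Simulating machines by piecewise linear maps is standard~\cite{SS,BBKPT,SZ}. Shrinking a computation so that infinitely many steps fit into a finite time is an idea used by Asarin and Maler~\cite{AM} for systems with piecewise constant derivatives.

Section~\ref{sec:model} contains the definitions and the main result, Theorem~\ref{thm:main}. Section~\ref{sec:machine} turns a Counter Machine into a recursion. The fluid model is constructed in Section~\ref{sec:reduction} and solved in Section~\ref{sec:dynamics}. Section~\ref{sec:stability} completes the proof.

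Throughout, maxima, minima, inequalities and the positive part $x^+=\max(x,0)$ are taken coordinatewise, and $\one$ is the vector of ones. We write $\|x\|=\max_j|x_j|$ for a vector and $\|M\|=\max_i\sum_j|M_{ij}|$ for a matrix, so that $\|Mx\|\le\|M\|\,\|x\|$.

\section{Fluid paths and stability}\label{sec:model}

Let $z_0\in\R^d_+$, $\theta\in\R^d$ and $R\in\R^{d\times d}$. A \emph{fluid path} of the model $(z_0,\theta,R)$ is a pair of continuous functions $y,z:[0,\infty)\to\R^d_+$ such that
\begin{gather}
z(t)=z_0+\theta t+Ry(t),\qquad t\ge0,\label{eq:sp1}\\
y_j(0)=0,\qquad y_j\text{ is non-decreasing},\qquad \int_0^\infty z_j\,dy_j=0,\qquad 1\le j\le d.\label{eq:sp2}
\end{gather}
We call $y_j$ the \emph{regulator} of $z_j$. The matrix $R$ is \emph{completely-$\mathcal S$} if for each of its principal submatrices $\tilde R$ there is a vector $v\ge0$ with $\tilde Rv>0$. This is the standard condition for the existence of solutions~\cite{BE}, although we will construct our solutions directly.

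In dimension one the solution is explicit; see~\cite{Sk} or~\cite[Lemma~3.6.14]{KS}.

\begin{lemma}[Skorokhod]\label{lem:sk}
Let $\xi:[a,b]\to\R$ be continuous, with $\xi(a)\ge0$. There is exactly one continuous non-decreasing function $\eta$ with $\eta(a)=0$, $\xi+\eta\ge0$ and $\int_a^b(\xi+\eta)\,d\eta=0$, namely
\[
\eta(t)=\max_{a\le s\le t}\,(-\xi(s))^+.
\]
In particular, $\eta=0$ if $\xi\ge0$.
\end{lemma}

We will apply the lemma to one coordinate of a given fluid path at a time, so $\xi$ may involve the other regulators.

\begin{defi}
The model $(z_0,\theta,R)$ is \emph{stable} if $z(t)\to0$ as $t\to\infty$ for every one of its fluid paths.
\end{defi}

\begin{theorem}\label{thm:main}
No algorithm decides, given rational $z_0\ge0$, rational $\theta$ and a rational completely-$\mathcal S$ matrix $R$, whether $(z_0,\theta,R)$ is stable. Moreover, there is $d_0$ such that for every $d\ge d_0$ the problem is undecidable for one fixed $\theta\in\{0,-1\}^d$ and one fixed rational completely-$\mathcal S$ matrix $R$, with $z_0\in\Q^d_+$ as the only input.
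\end{theorem}

The theorem concerns a given starting state. We do not address the conjectures in~\cite{GK10} about stability from all starting states and about positive recurrence of an SRBM.

Note that reaching the origin does not by itself imply stability. Suppose some fluid path satisfies $y(t+P)=y(t)+u$ and $z(t+P)=z(t)+v$ for all $t$, where $P>0$ and $v\ne0$. This is what a loop incrementing a counter produces if counters are stored at a fixed scale. Then $u,v\ge0$, $v=P\theta+Ru$, and $u_j=0$ whenever $v_j>0$. Hence $(tu/P,\,tv/P)$ is a fluid path which leaves the origin. The argument in~\cite{GK10} follows the path only until it arrives at the origin. We will determine $z(t)$ for all $t\ge0$, so this issue does not arise.

\section{Counter Machines and the Halting Problem}\label{sec:machine}

A \emph{Counter Machine} has states $1,\dots,m$ and two counters $C_1,C_2\in\Z_+$. Its \emph{configuration} is the triple $(i,C_1,C_2)$, where $i$ is the current state. Each state $j$ is assigned one counter $C_{\kappa(j)}$, and each state $j<m$ carries an instruction of one of two kinds:
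\begin{itemize}
\item add one to $C_{\kappa(j)}$ and go to a specified state;
\item if $C_{\kappa(j)}=0$, go to a specified state; otherwise subtract one from $C_{\kappa(j)}$ and go to a second specified state.
\end{itemize}
In state $m$ a step leaves the configuration unchanged. The machine \emph{halts} if it reaches state $m$. Minsky's simulation of Turing machines~\cite[Chapter~14]{Minsky}, applied to a universal Turing machine, gives the following.

\begin{theorem}[Minsky]\label{thm:minsky}
There is a Counter Machine for which no algorithm decides, given the initial configuration, whether the machine halts.
\end{theorem}

We fix such a machine, put $N=2m+2$, and rewrite the machine as a recursion in $\R^N_+$.

\begin{lemma}\label{lem:relu}
There is a matrix $M\in\Q^{N\times N}$ with $\|M\|\le\frac14$ which has the following property. From any initial configuration one can compute $x^0\in\Q^N_+$ with $\|x^0\|\le\frac14$ such that the sequence
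\begin{equation}\label{eq:rec}
x^{n+1}=(Mx^n)^+,\qquad n\ge0,
\end{equation}
satisfies $x^n_m>0$ if and only if the machine is in state $m$ after $n$ steps.
\end{lemma}

\begin{proof}
Write the configuration $(i,C_1,C_2)$ as $a=(e_i,C_1,C_2)\in\Z_+^{m+2}$, where $e_i$ is the $i$-th unit vector of $\R^m$. Let $b=(La)^+$, where $(La)_j=a_j-a_{m+\kappa(j)}$ for $1\le j\le m$. Then $b_j=1$ if the state is $j$ and $C_{\kappa(j)}=0$, and $b_j=0$ otherwise.

A step from state $j$ adds to $a$ a fixed integer vector $\alpha_j$ if $C_{\kappa(j)}=0$, and a fixed integer vector $\beta_j$ otherwise. The next configuration is therefore
\[
a'=a+\sum_{j=1}^m\big(b_j\alpha_j+(a_j-b_j)\beta_j\big)=A\binom ab
\]
for a fixed integer matrix $A$. Since $a'\ge0$ and $b'=(La')^+$, we obtain
\[
\binom{a'}{b'}=\left(M_0\binom ab\right)^{+},\qquad\text{where } M_0=\binom{A}{LA}.
\]
Let $M$ and $x^0$ be the positive multiples of $M_0$ and of the initial vector $(a,b)$ which have norm $\frac14$. Then $x^n$ is a positive multiple of the vector $(a,b)$ after $n$ steps.
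\end{proof}

\section{From the Counter Machine to a Skorokhod problem}\label{sec:reduction}

We first describe the idea. Three \emph{clock} coordinates $w_0,w_1,w_2$ spiral into the origin along segments of duration $1,\frac12,\frac14,\dots$. They arrive at time $2$, when a \emph{timer} $f$ runs out and its regulator cancels the drift. Three \emph{registers} $X_0,X_1,X_2\in\R^N_+$ take turns holding the terms of~\eqref{eq:rec}. During each segment the clock drains one register $X_k$, while a \emph{gate} $G_k\in\R^N_+$ holds it above a floor which rises to $MX_{k-1}$. The register cannot become negative, so it ends at $(MX_{k-1})^+$. Finally, a \emph{flag} $h$ records whether the halting coordinate of $X_0$ was ever positive.

We now give the construction. Indices of the clock, the registers and the gates are read modulo~$3$, and $X_{k,j}$ denotes the $j$-th coordinate of $X_k$. The dimension is $d_0=6N+5$. The state is $z=(f,w,X,G,h)$, and the regulators, in the same order, are $y=(g,c,q,p,r)$. For $k=0,1,2$ the equations are
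\begin{align}
f(t)&=2-t+g(t),\label{eq:f}\\
w_k(t)&=w_k(0)-t+g(t)+c_k(t)+\tfrac32c_{k+1}(t),\label{eq:w}\\
X_k(t)&=X_k(0)-c_k(t)\one+q_k(t)+p_k(t),\label{eq:X}\\
G_k(t)&=w_{k+1}(t)\one+X_k(t)-MX_{k-1}(t),\label{eq:G}\\
h(t)&=-X_{0,m}(t)+r(t),\label{eq:h}
\end{align}
with the initial values
\[
(w_0,w_1,w_2)(0)=(0,1,0),\qquad (X_0,X_1,X_2)(0)=(0,0,x^0).
\]
It follows that $f(0)=2$, $h(0)=0$ and $(G_0,G_1,G_2)(0)=(\one-Mx^0,\,0,\,x^0)$. So the starting state $z_0$ is non-negative, rational and computable from $x^0$.

Substituting \eqref{eq:w} and \eqref{eq:X} into \eqref{eq:G} and \eqref{eq:h} puts the system in the form~\eqref{eq:sp1}. The drift $\theta$ equals $-1$ on $f,w,G$ and $0$ on $X,h$. The reflection matrix is
\begin{equation}\label{eq:R}
R=\begin{pmatrix}
1&0&0&0&0\\
*&W&0&0&0\\
0&*&I&I&0\\
*&*&I-K&I-K&0\\
0&*&*&*&1
\end{pmatrix},
\end{equation}
where
\[
W=\begin{pmatrix}1&\frac32&0\\0&1&\frac32\\ \frac32&0&1\end{pmatrix},
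\qquad
K=\begin{pmatrix}0&0&M\\M&0&0\\0&M&0\end{pmatrix}.
\]
The stars are rational blocks determined by $M$. In particular, $\theta$ and $R$ do not depend on $x^0$.

\section{Dynamics of the fluid model}\label{sec:dynamics}

The flag and its regulator do not appear in \eqref{eq:f}--\eqref{eq:G}, so we leave them until Section~\ref{sec:stability}. A \emph{solution} of some of the equations means continuous non-negative functions which satisfy these equations and the corresponding conditions~\eqref{eq:sp2}.

Put $\tau_n=2^{-n}$ and $t_n=2-2\tau_n$, so that $t_0=0$, $t_{n+1}=t_n+\tau_n$ and $t_n\uparrow2$. We call $[t_n,t_{n+1}]$ \emph{round} $n$, and in this round we write $t=t_n+s$ with $0\le s\le\tau_n$. Set $x^{-2}=x^{-1}=0$. Since $\|x^n\|\le4^{-n-1}$ for $n\ge0$, we have
\begin{equation}\label{eq:small}
\|x^{n-2}\|,\ \|x^{n-1}\|,\ \|x^{n}\|,\ \|Mx^n\|\ \le\ \tau_n\qquad(n\ge0).
\end{equation}

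\begin{theorem}\label{thm:dyn}
Equations \eqref{eq:f}--\eqref{eq:G} have a solution, and $f,w,X,G$ are the same in all solutions. They vanish for $t\ge2$. In round $n$,
\begin{equation}\label{eq:formula}
\begin{gathered}
X_n(t)=\max\big\{x^{n-2}-s\one,\ \ 0,\ \ Mx^n-(\tau_n-s)\one\big\},\\
X_{n+1}(t)=x^{n-1},\qquad X_{n+2}(t)=x^n.
\end{gathered}
\end{equation}
In particular, $X_n(t_{n+1})=x^{n+1}$.
\end{theorem}

The theorem follows from the three lemmas below.

\subsection{Dynamics of the clock}

\begin{lemma}\label{lem:clock}
Equations \eqref{eq:f} and \eqref{eq:w} have exactly one solution. In round $n$ the regulator $c_n$ increases at unit rate, $c_{n+1}$ and $c_{n+2}$ are constant, and
\[
(w_n,w_{n+1},w_{n+2})=(0,\ \tau_n-s,\ s/2).
\]
For $t\ge2$ we have $f=0$ and $w=0$, and $c$ is constant.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sk} gives $g(t)=(t-2)^+$ and $f(t)=(2-t)^+$. Suppose that $(w_n,w_{n+1},w_{n+2})=(0,\tau_n,0)$ at time $t_n$, as is the case for $n=0$. Let $\Delta$ denote the increment since $t_n$. In round $n$,
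\begin{align*}
w_{n+1}&=\big[\tau_n-s+\tfrac32\Delta c_{n+2}\big]+\Delta c_{n+1},\\
w_{n}&=\big[-s+\tfrac32\Delta c_{n+1}\big]+\Delta c_{n},\\
w_{n+2}&=\big[-s+\tfrac32\Delta c_{n}\big]+\Delta c_{n+2}.
\end{align*}
Apply Lemma~\ref{lem:sk} to these lines in order. The first bracket is non-negative, so $\Delta c_{n+1}=0$. The second is then $-s$, so $\Delta c_n=s$. The third is then $s/2$, so $\Delta c_{n+2}=0$. This gives the stated formula. At $s=\tau_n$ it gives the induction hypothesis for $n+1$.

By continuity $w(2)=0$. Measuring increments from time $2$, we have $w_k=[\frac32\Delta c_{k+1}]+\Delta c_k$ for $t\ge2$. The bracket is non-negative, so $\Delta c_k=0$ for all $k$. Conversely, the functions we have found are continuous and satisfy \eqref{eq:f}, \eqref{eq:w} and \eqref{eq:sp2}.
\end{proof}

\subsection{Uniqueness of the registers}

\begin{lemma}\label{lem:unique}
Any two solutions of \eqref{eq:f}--\eqref{eq:G} have the same $X$, and hence the same $G$.
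\end{lemma}

\begin{proof}
Put $u_k=q_k+p_k$ and $F_k=(MX_{k-1}-w_{k+1}\one)^+$. Then
\[
\min(X_k,G_k)=X_k-F_k=\big[X_k(0)-c_k\one-F_k\big]+u_k.
\]
By \eqref{eq:sp2}, each coordinate of $u_k$ increases only when the same coordinate of $\min(X_k,G_k)$ is zero. Lemma~\ref{lem:sk} therefore gives
\[
u_k(t)=\max_{0\le t'\le t}\big(F_k(t')+c_k(t')\one-X_k(0)\big)^+.
\]
Two solutions have the same $w$ and $c$ by Lemma~\ref{lem:clock}. Let $\delta$ be the largest difference between their register coordinates on an interval $[0,T]$. On this interval their functions $F_k$ differ by at most $\delta/4$, because $\|M\|\le\frac14$. By the last display so do their $u_k$, and by \eqref{eq:X} so do their $X_k$. Thus $\delta\le\delta/4$, and $\delta=0$.
\end{proof}

\subsection{The interval $[t_n,t_{n+1}]$}

\begin{lemma}\label{lem:exist}
Let $w$ and $c$ be as in Lemma~\ref{lem:clock}. Define $X$ by \eqref{eq:formula} for $t<2$ and by $X=0$ for $t\ge2$, and define $G$ by \eqref{eq:G}. Then there are regulators $q,p$ with which these functions solve \eqref{eq:X} and \eqref{eq:G}.
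\end{lemma}

\begin{proof}
By \eqref{eq:small}, the maximum in \eqref{eq:formula} equals $x^{n-2}$ at $s=0$ and $(Mx^n)^+=x^{n+1}$ at $s=\tau_n$. So $X$ has the prescribed initial value, and the formulas for consecutive rounds agree at their common endpoint. In round $n$ we have $\|X\|\le\tau_n$, so $X$ is also continuous at time~$2$.

Clearly $X\ge0$, and $G=0$ for $t\ge2$. In round $n$,
\begin{align*}
G_n&=X_n-\big(Mx^n-(\tau_n-s)\one\big),\\
G_{n+1}&=(x^{n-1}-Mx^{n-2})+\tfrac s2\one-M(X_n-x^{n-2}),\\
G_{n+2}&=x^n-Mx^{n-1}.
\end{align*}
The first line is non-negative by \eqref{eq:formula}. The other two are non-negative because $x^l\ge Mx^{l-1}$ for all $l\ge-1$, and because $\|X_n-x^{n-2}\|\le s$, each term of the maximum having slope at most one in absolute value.

It remains to find the regulators. Put $u_k=X_k-X_k(0)+c_k\one$, which is continuous, zero at time $0$ and constant after time $2$. In round $n$ the functions $u_{n+1}$ and $u_{n+2}$ are constant, while $u_n$ differs by a constant from
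\[
X_n+s\one=\max\big\{x^{n-2},\ \ s\one,\ \ Mx^n+(2s-\tau_n)\one\big\}.
\]
This is non-decreasing in $s$. Where $X_{n,j}$ and $G_{n,j}$ are both positive, the first term is strictly the largest in coordinate $j$, so $u_{n,j}$ is locally constant. Hence each $u_{k,j}$ increases only when $X_{k,j}=0$ or $G_{k,j}=0$. Define
\[
q_{k,j}(t)=\int_{\{t'\le t\,:\,X_{k,j}(t')=0\}}du_{k,j}(t'),\qquad p_{k,j}=u_{k,j}-q_{k,j}.
\]
These functions are continuous and satisfy \eqref{eq:X} and \eqref{eq:sp2}.
\end{proof}

\section{Halting and stability}\label{sec:stability}

\begin{prop}\label{prop:S}
The matrix $R$ in \eqref{eq:R} is completely-$\mathcal S$.
\end{prop}

\begin{proof}
Divide the coordinates into the groups $f$, $w$, $(X,G)$ and $h$, numbered $0,1,2,3$. With respect to these groups $R$ is block lower triangular. In each row of a diagonal block the diagonal entry is $1$, and the negative entries add up to at least $-2\|M\|\ge-\frac12$. Take $\lambda>2\|R\|$, and let $v_j=\lambda^l$ for $j$ in group $l$. For any set $J$ of indices and any $i\in J$ in group $l$,
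\[
\sum_{j\in J}R_{ij}v_j\ \ge\ \tfrac12\lambda^l-\|R\|\lambda^{l-1}\ >\ 0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:stab}
The model $(z_0,\theta,R)$ is stable if and only if the Counter Machine does not halt from the given initial configuration.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sk}, equation \eqref{eq:h} has the unique solution $r(t)=\max_{t'\le t}X_{0,m}(t')$. Together with Theorem~\ref{thm:dyn}, this shows that a fluid path exists and that every fluid path satisfies
\[
z(t)=(0,\dots,0,h^*)\quad\text{for all }t\ge2,\qquad\text{where } h^*=\max_{0\le t\le2}X_{0,m}(t).
\]
If the machine does not halt, then $x^n_m=0$ for all $n$, and so $(Mx^n)_m\le0$ for all $n$. Formula \eqref{eq:formula} gives $X_{0,m}\equiv0$, hence $h^*=0$. If the machine halts, then $x^{n+1}_m>0$ for all large $n$. Choosing such an $n$ divisible by $3$, we obtain $h^*\ge X_{0,m}(t_{n+1})=x^{n+1}_m>0$.
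\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The drift $\theta$ and the matrix $R$ are fixed, and $R$ is completely-$\mathcal S$ by Proposition~\ref{prop:S}. The starting state $z_0$ is computable from the initial configuration. By Proposition~\ref{prop:stab}, an algorithm deciding stability of $(z_0,\theta,R)$ would decide halting, which contradicts Theorem~\ref{thm:minsky}. For $d>d_0$, append zeros to $z_0$ and $\theta$, and an identity block to $R$. The matrix remains completely-$\mathcal S$, and the new coordinates stay at zero by Lemma~\ref{lem:sk}.
\end{proof}

\end{document}
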